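\documentclass[12pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\usepackage{geometry}
\usepackage{booktabs,array}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\Sph}{S^{d-1}}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\smallskip}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\expo}{expo}
\DeclareMathOperator{\reg}{reg}
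\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dimH}{dim_H}
\DeclareMathOperator{\dimP}{dim_P}
\DeclareMathOperator{\dimM}{dim_M}
\newcommand{\udimM}{\operatorname{\overline{dim}_M}}
\let\leq\leqslant
\let\geq\geqslant

\title{Hausdorff Dimension of the Set of Extreme Points\\
of a General Stable Random Convex Body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(d\geq2\) and \(0<\alpha<1\). Up to a constant factor, every strictly
\(\alpha\)-stable random compact convex set in \(\R^d\) has the law of a
Minkowski series
\[
    Z=\bigoplus_{i=1}^{\infty}\Gamma_i^{-1/\alpha}K_i,
\]
where the \(\Gamma_i\) are Poisson arrival times and the \(K_i\) are
independent copies of a bounded random convex set. Suppose that \(Z\) is not a
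point and that each fixed direction almost surely exposes a single point of
\(Z\). With no other assumption, we prove that
\(\dimH\ext Z\geq(d-1)\alpha\) almost surely. If the \(K_i\) are
semialgebraic and their complexity has finite moments, we prove that the
Hausdorff, packing and Minkowski dimensions of \(\ext Z\) almost surely equal
\[
    \kappa+(d-1-\kappa)\alpha,
\]
where the integer \(\kappa\) is the essential supremum of
\(\dim\ext(K_1\oplus\dots\oplus K_{d-1})\). The law of \(K_i\) may be
anisotropic and singular. The lower bound combines mixed area measures with
the Mecke formula. The upper bound counts the cells cut out by randomly chosen
level sets of the gradients of the support functions.
\end{abstract}

\medskip
\begin{center}
\begin{minipage}{0.88\textwidth}\small
\noindent\textbf{Keywords:} stable random convex set, extreme point,
Hausdorff dimension, LePage series, mixed area measure, Mecke formula,
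semialgebraic set.
\end{minipage}
\end{center}

\section{Introduction}\label{sec:introduction}

The random compact convex sets that are stable under Minkowski addition were
classified by Gin\'e and Hahn~\cite{gine1985}. Their shape can be random only
if the stability index satisfies \(0<\alpha<1\). In that range the strictly
stable ones are LePage series \(Z=\bigoplus_i\Gamma_i^{-1/\alpha}K_i\), and
the common law \(\sigma\) of the summands \(K_i\), called the spectral
measure, is an arbitrary law on the compact convex subsets of a
ball~\cite{gine1985,davydov2000,davydov2008}. A basic geometric question about
this class is the size of the set \(\ext Z\) of extreme points.

Earlier work on this question concerns zonotopes, for which every \(K_i\) is a
segment. Davydov and Paulauskas~\cite{davydov2019} showed that in the plane
\(\dimH\ext Z\leq\alpha\), with equality under a condition on the law of the
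direction, and they conjectured the value \((d-1)\alpha\) in \(\R^d\).
Kukushkin~\cite{kukushkin2026} proved this for uniformly distributed
directions. The lower bound in~\cite{kukushkin2026} rests on a density
estimate for stable increments that uses rotational invariance. The upper
bound there uses hyperplane arrangements and requires a spherical belt of
width \(r\) to have measure \(O(r)\). Anisotropic laws, the packing dimension
and the Minkowski dimension were left open
in~\cite[Section~7]{kukushkin2026}.

Three difficulties appear for a general spectral measure. If \(\sigma\) is
singular, the increments of the point exposed by a direction \(u\) are not
comparable to any power of the increments of \(u\). Lebesgue measure on the
sphere of directions may then carry no information about \(\ext Z\). Finally,
curved summands produce continuous families of extreme points, and the
exponent itself changes.

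We treat general stable bodies under one qualitative hypothesis, the absence
of \emph{fixed faces}: a deterministic direction almost surely exposes just
one point. Our first theorem states that \((d-1)\alpha\) is a lower bound for
every such body other than a point, whatever its spectral measure. Our main
theorem gives the exact value
\[
    \dimH\ext Z=\dimP\ext Z=\dimM\ext Z=\kappa+(d-1-\kappa)\alpha
\]
when the summands are semialgebraic and satisfy a moment condition. This
covers all laws on ellipsoids, discs, polytopes with a bounded number of
vertices, spectrahedra of bounded size, and convex hulls of boundedly many
such sets, provided there are no fixed faces. The integer \(\kappa\) is read
off from a sum of \(d-1\) summands. (Extreme points of finite sums of discs
are studied in~\cite{gesmundo2021}.) All values \(0\leq\kappa\leq d-1\)
occur, and \(\kappa=0\) exactly for polytopal summands. The dimension formula
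of~\cite{kukushkin2026} is the case of a uniformly oriented segment.

\subsection{Notation and conventions}\label{sec:notation}

We fix \(d\geq2\) and \(0<\alpha<1\), and put \(N=d-1\). The letter \(C\)
stands for finite constants whose value may differ between occurrences.
For directions, ``almost every'' and ``null'' refer to Lebesgue measure in
\(\R^d\), unless another measure is named. If a measure on \(\Sph\) is
evaluated on a cone, we mean the trace of that cone on \(\Sph\). The symbol
\(\dim\) without a subscript is the dimension of a linear space or of a
semialgebraic set.

\begin{center}
\small
\begin{tabular}{@{}p{36mm}p{102mm}@{}}
\toprule
notation & meaning\\
\midrule
\(\K\),\ \(\K_1\) & nonempty compact convex sets in \(\R^d\), and those contained in the unit ball\\
\(\sigma\),\ \(M\) & spectral measure and its mean body\\
\(Z\),\ \(L_n\) & the stable body and the partial sums of its series\\
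\(\ext K\),\ \(\expo K\) & extreme points and exposed points\\
\(K(u)\),\ \(\reg K\) & support face, and the directions in which it is one point\\
\(h_K\),\ \(X_K\),\ \(H_K\) & support function, its gradient and its Hessian\\
\(K|V\) & orthogonal projection of \(K\) onto a subspace \(V\)\\
\(S(L[k],M[m];\cdot)\) & mixed area measure of \(k\) copies of \(L\) and \(m\) copies of \(M\)\\
\(\mathcal H^\varphi\) & Hausdorff measure with gauge \(\varphi\)\\
\(\dimH,\ \dimP,\ \dimM\) & Hausdorff, packing and Minkowski dimensions\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Structure of the paper}\label{sec:structure}

The two theorems and a sketch of the argument are in
Section~\ref{sec:setup}. Section~\ref{sec:parametrization} sets up the
geometric objects. Section~\ref{sec:lower} contains the lower bounds and
Section~\ref{sec:upper} the upper bound; neither of these sections uses the
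other. Section~\ref{sec:completion} assembles the results and gives examples,
and Section~\ref{sec:discussion} lists what remains open. Two auxiliary
calculations are deferred to Appendix~\ref{app:technical}. The results quoted
from the literature are collected in Appendix~\ref{app:standard}.

\section{Problem setting and main results}\label{sec:setup}

\subsection{Stable random convex bodies}

Equip \(\K\) with the Hausdorff metric, and let \(\sigma\) be a Borel
probability measure on \(\K_1\). Let \(K_1,K_2,\ldots\) be independent with
law \(\sigma\), and let \(\Gamma_1<\Gamma_2<\cdots\) be the points of an
independent unit-rate Poisson process on \((0,\infty)\). Put
\begin{equation}\label{eq:series}
    \gamma_i=\Gamma_i^{-1/\alpha},
    \qquad
    L_n=\bigoplus_{i=1}^{n}\gamma_iK_i,
    \qquad
    Z=\bigoplus_{i=1}^{\infty}\gamma_iK_i .
\end{equation}
The series converges almost surely, because \(\gamma_i\sim i^{-1/\alpha}\).
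Its sum is \emph{strictly \(\alpha\)-stable}: if \(Z',Z''\) are independent
copies and \(a,b>0\), then \(aZ'\oplus bZ''\) has the law of
\((a^\alpha+b^\alpha)^{1/\alpha}Z\). Conversely, every strictly
\(\alpha\)-stable random element of \(\K\) has the law of \(cZ\) for some
\(c>0\) and some \(\sigma\)~\cite{gine1985,davydov2000,davydov2008}.

\begin{definition}[no fixed faces]\label{def:fixed}
We say that \(Z\) has \emph{no fixed faces} if, for each \(u\neq0\), the
functional \(\langle u,\cdot\rangle\) almost surely has a unique maximizer on
\(Z\). We call \(Z\) \emph{nondegenerate} if it is not almost surely a single
point.
\end{definition}

For a segment \(K_i=[0,\eps_i]\) with \(\eps_i\in\Sph\), the absence of fixed
faces means that the law of \(\eps_i\) gives no mass to any great subsphere.

\begin{definition}[tame spectral measure]\label{def:tame}
A set is \emph{semialgebraic of complexity at most \(D\)}, where \(D\geq2\),
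if it is defined by a Boolean combination of sign conditions on at most \(D\)
real polynomials of degree at most \(D\). The measure \(\sigma\) is
\emph{tame} if there is a measurable function \(D\colon\K_1\to[2,\infty)\)
such that \(\sigma\)-almost every \(K\) is semialgebraic of complexity at most
\(D(K)\), and \(\E D(K_1)^p<\infty\) for all \(p>0\).
\end{definition}

\begin{definition}[curvature rank]\label{def:rank}
The \emph{curvature rank} of a tame measure \(\sigma\) is the least integer
\(\kappa\) such that
\[
    \dim\ext(K_1\oplus\dots\oplus K_{d-1})\leq\kappa
    \qquad\text{almost surely}.
\]
\end{definition}

\subsection{Dimension and gauge}

For \(0\leq k\leq N\) and small \(r>0\), set
\[
    s_k=k+(N-k)\alpha,
    \qquad
    \varphi_k(r)=r^{s_k}\bigl(\log\log(1/r)\bigr)^{(N-k)(1-\alpha)},
    \qquad
    \varphi_k(0)=0 .
\]
The function \(\varphi_k\) is increasing near zero, and
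\(\mathcal H^{\varphi_k}(A)>0\) implies \(\dimH A\geq s_k\). We refer
to~\cite{falconer2014} for the three notions of dimension.

\begin{theorem}[universal lower bound]\label{thm:universal}
Let \(\sigma\) be any spectral measure for which \(Z\) is nondegenerate and
has no fixed faces. Then, almost surely,
\(\mathcal H^{\varphi_0}(\expo Z)>0\). In particular,
\[
    \dimH\ext Z\geq(d-1)\alpha .
\]
\end{theorem}

\begin{theorem}[Main result]\label{thm:main}
Suppose in addition that \(\sigma\) is tame, with curvature rank \(\kappa\).
Then, almost surely,
\[
    \dimH\ext Z=\dimP\ext Z=\dimM\ext Z=\kappa+(d-1-\kappa)\alpha ,
\]
and \(\mathcal H^{\varphi_\kappa}(\expo Z)>0\).
\end{theorem}

\subsection*{Idea of the proof}

For the \emph{lower bound}, we measure sets of directions by the surface area
measure of the mean body \(M=\E K_1\). About \(r^{-\alpha}\) terms
of~\eqref{eq:series} have weight comparable to \(r\), and on average their sum
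looks like \(r^{1-\alpha}M\). Surface area measures grow under Minkowski
addition, while a convex surface has area \(O(r^N)\) inside a ball of radius
\(r\). So the directions that expose points of such a ball should have mass
\(O(r^{N-N(1-\alpha)})=O(r^{N\alpha})\). The Mecke formula turns this
comparison into an inequality for all moments, with no regularity of
\(\sigma\).

Replacing \(\kappa\) of the \(N\) copies of \(M\) by a partial sum \(L_n\)
raises the exponent to \(s_\kappa\). The difficulty is then to show that the
mixed measure charges directions that expose single points of \(L_n\). The
maximality of \(\kappa\) forces the tangent spaces of \(\ext L_n\) to be
deterministic functions of the direction. A small face near a generic extreme
point would therefore be a fixed face. Once such faces are excluded, we find a
direction where \(h_{L_n}\) is smooth and the mixed measure can be computed.

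For the \emph{upper bound}, we take a \(\delta\)-separated set of exposed
points and separate their directions by about \(\delta^{-1}\) random level
sets of the coordinates of the maps \(\nabla h_{K_i}\). These level sets come
from only about \(\delta^{-\alpha}\) summands. At most \(\kappa\) of them can
meet at a smooth point. The remaining \(N-\kappa\) dimensions are cut only by
the singular sets of those summands. This leaves about
\(\delta^{-\kappa}\delta^{-(N-\kappa)\alpha}\) cells.

\section{Geometric parametrization}\label{sec:parametrization}

\subsection{Support faces}

For \(K\in\K\) and \(u\in\R^d\setminus\{0\}\), let \(h_K(u)\) be the maximum
of \(\langle u,\cdot\rangle\) on \(K\), and let \(K(u)\) be the set of
maximizers. We write \(u\in\reg K\) if \(K(u)\) is a single point, and we
denote that point by \(X_K(u)\). Equivalently, \(h_K\) is differentiable at
\(u\), with gradient \(X_K(u)\)~\cite[Section~1.7]{schneider2014}. Thus almost
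every direction belongs to \(\reg K\).

Support faces are \emph{upper semicontinuous}: if \(A_j\to K\) in \(\K\),
\(u_j\to u\) and \(x_j\in A_j(u_j)\), then all cluster points of \((x_j)\) lie
in \(K(u)\). In particular, \(X_K\) is continuous on \(\reg K\). Since exposed
points are dense among extreme points~\cite[Theorem~1.4.7]{schneider2014},
every set \(G\subset\reg K\) that is dense in \(\R^d\) or in \(\Sph\)
satisfies
\begin{equation}\label{eq:sandwich}
    X_K(G)\subset\expo K\subset\ext K\subset\overline{X_K(G)} .
\end{equation}
Support faces are also additive, so that
\(Z(u)=\bigoplus_i\gamma_iK_i(u)\). Hence \(Z\) has no fixed faces if and only
if
\begin{equation}\label{eq:no-fixed}
    \Prob\{u\in\reg K_1\}=1\qquad\text{for every }u\neq0 .
\end{equation}

\subsection{The mean body and mixed area measures}

The \emph{mean body} \(M\in\K_1\) is defined by \(h_M=\E h_{K_1}\). We write
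\(S(A_1,\ldots,A_N;\cdot)\) for the mixed area measure on \(\Sph\), and
\(S(A;\cdot)=S(A[N];\cdot)\) for the surface area measure. Their properties
are listed in Proposition~\ref{prop:area-facts}. For a convex body \(A\) in a
subspace \(V\), the symbol \(S^V(A;\cdot)\) denotes its surface area measure
computed within \(V\).

\begin{lemma}[mean body]\label{lem:mean}
\textup{(a)} If \(L\in\K\), \(k+m=N\), and \(\omega\subset\Sph\) is a Borel
set, then
\[
    \E S(L[k],K_1,\ldots,K_m;\omega)=S(L[k],M[m];\omega).
\]
\textup{(b)} If \(Z\) is nondegenerate and has no fixed faces, then every
\(u\neq0\) lies in \(\reg M\), we have \(X_M(u)=\E X_{K_1}(u)\), and \(M\) has
interior points.
\end{lemma}

\begin{proof}
By the law of large numbers for the \(1\)-Lipschitz functions \(h_{K_i}\),
the averages \(n^{-1}(K_1\oplus\dots\oplus K_n)\) converge almost surely to
\(M\). Therefore \(\Phi(M)=\E\Phi(K_1)\) for every continuous Minkowski linear
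functional \(\Phi\) on \(\K\). The integral of a continuous function against a
mixed area measure is such a functional of each argument. Treating the
arguments one at a time gives~(a).

By~\eqref{eq:no-fixed} and dominated convergence, \(h_M\) is differentiable at
every \(u\neq0\), with gradient \(\E X_{K_1}(u)\). The widths of \(M\) are the
expected widths of \(K_1\), so \(M\) is not a point. If \(M\) lay in a
hyperplane with normal \(u\), then \(M=M(u)\) would be a point. This
proves~(b).
\end{proof}

\begin{lemma}[area inside a ball]\label{lem:ball}
If \(Y\in\K\) and \(B\) is a closed ball of radius \(r\), then
\[
    S\bigl(Y;\{v\in\Sph:Y(v)\subset B\}\bigr)\leq Cr^N,
\]
where \(C\) depends only on \(d\).
\end{lemma}

\begin{proof}
Let \(Y'\) be the sum of \(Y\) and the ball of radius \(r\) centered at the
origin. Then \(Y'\) has interior points and \(S(Y;\cdot)\leq S(Y';\cdot)\).
For the directions in question, \(Y'(v)\) lies in the ball \(B'\) of radius
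\(2r\) concentric with \(B\). These faces are contained in the boundary of
\(Y'\cap B'\), whose area is at most that of the boundary of \(B'\).
\end{proof}

\subsection{Finite sums of semialgebraic bodies}

Let \(U_K\subset\reg K\) be the open cone of those \(u\neq0\) near which
\(h_K\) is of class \(C^d\). On \(U_K\) the Hessian \(H_K\) of \(h_K\) is the
differential of \(X_K\). It is positive semidefinite, and \(H_K(u)u=0\). If
\(K\) is semialgebraic, then so is \(U_K\), and its complement is null
(Proposition~\ref{prop:semialgebraic}).

\begin{lemma}[rank formula]\label{lem:rank}
Let \(A_1,\ldots,A_n\in\K\) be semialgebraic, let \(t_i>0\), and put
\(L=\bigoplus_it_iA_i\) and \(U=\bigcap_iU_{A_i}\). Then
\[
    \dim\ext L=\dim\overline{\ext L}
    =\max_{u\in U}\rank H_L(u)
    =\max_{u\in U}\codim\bigcap_{i=1}^n\ker H_{A_i}(u),
\]
and the maximum is attained on a nonempty open set.
\end{lemma}

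\begin{proof}
Closure preserves the dimension of a semialgebraic set. By
\eqref{eq:sandwich}, both dimensions therefore equal \(\dim X_L(U)\), which
is the largest rank of the differential of \(X_L\). The kernel of a sum of
positive semidefinite matrices is the intersection of their kernels. The last
assertion holds because rank is lower semicontinuous.
\end{proof}

Now let \(\sigma\) be tame. The set of pairs \((K,u)\) with \(u\in U_K\) is
Borel, since \(C^d(B)\) is a Borel subset of \(C(B)\) for each closed ball
\(B\). The Hessian is Borel on this set, being a limit of difference
quotients. By Fubini's theorem, the cone
\(\Omega=\{u:\Prob\{u\in U_{K_1}\}=1\}\) has a null complement. For
\(u\in\Omega\) define the deterministic subspace
\[
    V(u)=\ker\E\frac{H_{K_1}(u)}{1+\|H_{K_1}(u)\|}.
\]
It consists of the vectors that \(H_{K_1}(u)\) annihilates almost surely. In
particular, \(u\in V(u)\). Another use of Fubini's theorem shows that, almost
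surely,
\begin{equation}\label{eq:kernel}
    V(w)\subset\ker H_{L_n}(w)
    \qquad\text{for all \(n\) and almost every \(w\)}.
\end{equation}

\begin{lemma}[stabilization of the rank]\label{lem:stabilization}
Let \(\sigma\) be tame. Almost surely, \(\dim\ext L_n\leq\kappa\) for all
\(n\), with equality for all large \(n\). Moreover,
\(\kappa=\max_{u\in\Omega}\codim V(u)\).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rank}, the dimension of the set of extreme points of a
finite sum does not depend on the positive weights, and it cannot decrease
when a summand is added. An intersection of kernels as in that lemma has
codimension at most \(N\), so it is already the intersection of at most \(N\)
of them. Hence, for \(n\geq N\),
\[
    \dim\ext L_n=\max\Bigl\{\dim\ext\bigoplus_{i\in I}K_i:
    I\subset\{1,\ldots,n\},\ \#I=N\Bigr\}.
\]
Each term is almost surely at most \(\kappa\) and equals \(\kappa\) with the
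same positive probability. Disjoint sets \(I\) give independent terms, and the
first assertion follows.

Fix \(u\in\Omega\). The law of large numbers, applied to the matrices that
define \(V(u)\), shows that almost surely
\(\bigcap_{i\leq n}\ker H_{K_i}(u)=V(u)\) for large \(n\). Thus
\(\codim V(u)\leq\kappa\). For large \(n\) the rank of \(H_{L_n}\) equals
\(\kappa\) on a nonempty open set, so~\eqref{eq:kernel} shows that this bound
is attained.
\end{proof}

\subsection{Poisson representation}

The pairs \((\gamma_i,K_i)\) form a Poisson process \(\Pi\) on
\((0,\infty)\times\K_1\) with intensity
\(\nu(\dd t,\dd K)=\alpha t^{-1-\alpha}\dd t\,\sigma(\dd K)\). For
\(0<\eta\leq\infty\), write
\begin{equation}\label{eq:split}
    Z=L^\eta\oplus Z^\eta,
    \qquad
    L^\eta=\bigoplus_{\gamma_i>\eta}\gamma_iK_i,
    \qquad
    Z^\eta=\bigoplus_{\gamma_i\leq\eta}\gamma_iK_i ,
\end{equation}
where an empty sum is \(\{0\}\). The two parts are independent. Also,
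\(L^\eta=L_n\) for a random \(n\) that tends to infinity as
\(\eta\downarrow0\).

\section{Lower bound}\label{sec:lower}

\subsection{Insertion of Poisson points}

In this subsection and the next, \(\sigma\) need not be tame. Fix a
deterministic \(L\in\K\), a threshold \(0<\eta\leq\infty\), and integers
\(k,m\geq0\) with \(k+m=N\). Put
\[
    Y=L\oplus Z^\eta,
    \qquad
    \mu=S(L[k],M[m];\cdot).
\]
For \(K\in\K\), \(u\in\Sph\) and \(r>0\), let
\[
    A_r(u;K)=\bigl\{v\in\Sph:\diam\bigl(K(u)\cup K(v)\bigr)\leq r\bigr\}.
\]
The diameter here is upper semicontinuous in \((K,u,v)\), so the quantities
below are jointly measurable.

\begin{lemma}[moment bound]\label{lem:moments}
There is \(C=C(d,\alpha)\) such that, for all \(u\in\Sph\), all \(0<r<\eta\)
and all integers \(p\geq1\),
\begin{equation}\label{eq:moments}
    \E\bigl[\mu(A_r(u;Y))^p\bigr]
    \leq\bigl(Cr^{s_k}p^{m(1-\alpha)}\bigr)^p .
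\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:ball}, applied to a ball centered at a point of \(Y(u)\), gives
\begin{equation}\label{eq:area-A}
    S\bigl(Y;A_{3r}(u;Y)\bigr)\leq Cr^N .
\end{equation}
If \(m=0\), then \(\mu\leq S(Y;\cdot)\) and we are done. Let \(m\geq1\), and
set
\[
    \rho=\frac{r}{2pm},
    \qquad
    J=(\rho,2\rho],
    \qquad
    \Lambda=\nu(J\times\K_1)=(1-2^{-\alpha})\rho^{-\alpha}.
\]

\step{Step 1: adding independent summands.}
Let \((t_{ab},K'_{ab})\), for \(1\leq a\leq p\) and \(1\leq b\leq m\), be
independent of each other and of \(\Pi\), with law \(\Lambda^{-1}\nu\)
restricted to \(J\times\K_1\). Each \(K'_{ab}\) has law \(\sigma\). Put
\(Y'=Y\oplus\bigoplus_{a,b}t_{ab}K'_{ab}\). The added body lies in the ball of
radius \(2\rho pm=r\) about the origin. By additivity of faces,
\(A_r(u;Y)\subset A_{3r}(u;Y')\). Applying Lemma~\ref{lem:mean}(a)
conditionally on \(\Pi\), we get
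\begin{align}
    \E\bigl[\mu(A_r(u;Y))^p\bigr]
    &=\E\prod_{a=1}^pS\bigl(L[k],K'_{a1},\ldots,K'_{am};A_r(u;Y)\bigr)\notag\\
    &\leq\E\prod_{a=1}^pS\bigl(L[k],K'_{a1},\ldots,K'_{am};A_{3r}(u;Y')\bigr).
    \label{eq:inserted}
\end{align}

\step{Step 2: the Mecke formula.}
Since \(2\rho<\eta\), the body \(Y'\) is what \(Y\) becomes when the \(pm\)
points \((t_{ab},K'_{ab})\) are added to \(\Pi\). By
Proposition~\ref{prop:mecke}, the expression~\eqref{eq:inserted} equals
\[
    \Lambda^{-pm}\,\E\sum_{(i_{ab})}\prod_{a=1}^p
    S\bigl(L[k],K_{i_{a1}},\ldots,K_{i_{am}};A_{3r}(u;Y)\bigr),
\]
where the sum runs over arrays of distinct indices with
\(\gamma_{i_{ab}}\in J\). All terms are nonnegative, so we may drop the
requirement that the indices be distinct. With
\(Q=\bigoplus_{\gamma_i\in J}K_i\), multilinearity gives the upper bound
\[
    \Lambda^{-pm}\,\E\Bigl[S\bigl(L[k],Q[m];A_{3r}(u;Y)\bigr)^p\Bigr].
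\]

\step{Step 3: comparison with surface area.}
The body \(L\oplus\rho Q\) is a Minkowski summand of \(Y\). Hence
\(\rho^mS(L[k],Q[m];\cdot)\leq S(Y;\cdot)\). By~\eqref{eq:area-A}, the moment
is at most
\[
    \bigl(C\Lambda^{-m}\rho^{-m}r^N\bigr)^p
    \leq\bigl(Cp^{m(1-\alpha)}r^{N-m(1-\alpha)}\bigr)^p .
\]
It remains to note that \(N-m(1-\alpha)=s_k\).
\end{proof}

\subsection{Density argument}

We pass from moments to Hausdorff measure by the classical density method;
compare~\cite{rogers1961,taylor1966}.

\begin{proposition}[criterion for a lower bound]\label{prop:criterion}
If \(Z\) has no fixed faces and \(\mu(\reg L)>0\), then
\(\mathcal H^{\varphi_k}(\expo Y)>0\) almost surely.
\end{proposition}

\begin{proof}
Use~\eqref{eq:moments} with \(r=2^{-n}\) and \(p=\lceil2\log n\rceil\).
Markov's inequality gives a constant \(C_0\) such that, for every \(u\) and all
large \(n\),
\[
    \Prob\bigl\{\mu(A_{2^{-n}}(u;Y))>C_0\varphi_k(2^{-n-1})\bigr\}
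    \leq e^{-p}\leq n^{-2}.
\]
By the Borel--Cantelli lemma and Fubini's theorem, almost surely
\(\mu\)-almost every \(u\) satisfies
\begin{equation}\label{eq:density}
    \mu(A_r(u;Y))\leq C_0\varphi_k(r)
\end{equation}
for all small \(r\). By~\eqref{eq:no-fixed} and Fubini's theorem, almost
surely \(\mu\)-almost every \(u\) also lies in \(\reg Z^\eta\). Fix a
realization with both properties. There are \(r_0>0\) and a Borel set
\(G\subset\Sph\cap\reg Y\), with \(\mu(G)>0\), such that~\eqref{eq:density}
holds for all \(u\in G\) and \(r<r_0\).

Cover \(X_Y(G)\subset\expo Y\) by countably many sets \(E_j\) of diameter less
than \(r_0\). We may assume that \(E_j\) contains a point \(X_Y(u_j)\) with
\(u_j\in G\). The set \(G\cap X_Y^{-1}(E_j)\) lies in \(A_r(u_j;Y)\) for every
\(r>\diam E_j\). Therefore \(\mu(G)\leq C_0\sum_j\varphi_k(\diam E_j)\), and
\(\mathcal H^{\varphi_k}(\expo Y)\geq\mu(G)/C_0\).
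\end{proof}

\subsection{Non-degeneracy of the mixed measure}

To use Proposition~\ref{prop:criterion} with \(k=\kappa\), we must find mass
of the mixed measure on \(\reg L_n\). The following local test is proved in
Appendix~\ref{app:coarea}. For a submanifold \(\Xi\subset\R^d\) and
\(y\in\Xi\), write \(V_y=(T_y\Xi)^\perp\) for the normal space.

\begin{lemma}[local positivity]\label{lem:local}
Let \(1\leq k\leq N-1\) and \(L,M\in\K\). Let \(W\subset\reg L\) be an open
neighborhood of \(u\in\Sph\) in \(\R^d\). Suppose that \(X_L\) is a smooth
submersion from \(W\) to a smooth \(k\)-dimensional submanifold \(\Xi\), and
that its fiber over each \(y\in\Xi\) is \(W\cap V_y\). Put \(x=X_L(u)\). If
\(u\in\supp S^{V_x}(M|V_x;\cdot)\), then
\(S(L[k],M[N-k];W\cap\Sph)>0\).
\end{lemma}

\begin{proposition}[non-degeneracy]\label{prop:nondegeneracy}
Under the hypotheses of Theorem~\ref{thm:main}, almost surely
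\[
    S\bigl(L_n[\kappa],M[N-\kappa];\reg L_n\bigr)>0
\]
for every \(n\) such that \(\dim\ext L_n=\kappa\).
\end{proposition}

\begin{proof}
If \(\kappa=0\), the measure is \(S(M;\cdot)\). It is nonzero by
Lemma~\ref{lem:mean}(b), and it is almost surely carried by \(\reg L_n\)
by~\eqref{eq:no-fixed} and Fubini's theorem. If \(\kappa=N\), the measure is
\(S(L_n;\cdot)\), which has a positive density on the open set where
\(\rank H_{L_n}=N\). From now on, \(1\leq\kappa\leq N-1\).

\step{Step 1: countably many deterministic directions.}
Choose a countable set \(\Omega_0\subset\Omega\) that is dense in \(\R^d\).
For \(v\in\Omega_0\), the space \(V(v)\) contains \(v\) and has dimension at
least \(d-\kappa\geq2\). The body \(M|V(v)\) has interior points in \(V(v)\),
and the projection of \(X_M(v)\) lies on its boundary. By
Proposition~\ref{prop:support}, we can choose a unit vector \(u(v)\in V(v)\)
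with
\begin{equation}\label{eq:uv}
    u(v)\in\supp S^{V(v)}\bigl(M|V(v);\cdot\bigr),
    \qquad
    h_M(u(v))=\langle u(v),X_M(v)\rangle .
\end{equation}
By Lemma~\ref{lem:mean}(b), the nonnegative random variable
\(h_{K_i}(u(v))-\langle u(v),X_{K_i}(v)\rangle\) has mean zero. So
\(X_{K_i}(v)\in K_i(u(v))\) almost surely. Together
with~\eqref{eq:no-fixed}, this shows that almost surely, for all \(n\) and
all \(v\in\Omega_0\),
\begin{equation}\label{eq:event}
    v\in U_{L_n},
    \qquad
    V(v)\subset\ker H_{L_n}(v),
    \qquad
    L_n(u(v))=\{X_{L_n}(v)\}.
\end{equation}

Say that \(V\) has an \emph{essential limit} at \(w\) if \(V(w')\) converges
as \(w'\to w\) outside some null set. Convergence of subspaces means
convergence of their orthogonal projections. Let \(\Sigma\) be the set of
\(w\neq0\) at which \(V\) has no essential limit, and let \(\Sigma_0\) be a
countable dense subset of \(\Sigma\). These sets are deterministic and may be
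empty. By~\eqref{eq:no-fixed}, almost surely
\begin{equation}\label{eq:Sigma}
    \Sigma_0\subset\reg L_n\qquad\text{for all }n.
\end{equation}
Fix a realization with semialgebraic summands for which \eqref{eq:kernel},
\eqref{eq:event} and~\eqref{eq:Sigma} hold. Let \(L=L_n\) satisfy
\(\dim\ext L=\kappa\). The rest of the argument is deterministic.

\step{Step 2: a generic extreme point.}
The set \(F=\overline{\ext L}\) is a smooth \(\kappa\)-dimensional manifold
outside a closed semialgebraic subset \(F_0\) of smaller dimension. On the
nonempty open set where \(\rank H_L=\kappa\), the map \(X_L\) cannot take all
its values in \(F_0\). Hence there is \(v\in\Omega_0\) with
\(\rank H_L(v)=\kappa\) and \(x=X_L(v)\notin F_0\).

Put \(T=T_xF\). There are arbitrarily small open neighborhoods \(O\) of \(x\)
such that \(\Xi=F\cap O\) is a graph over \(T\), parametrized by
\[
    g(z)=x+z+g_1(z),
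    \qquad
    g_1(z)\in T^\perp,\quad g_1(0)=0,\quad g_1'(0)=0,
\]
with \(z\) in a neighborhood of \(0\) in \(T\). Since \(\Xi\subset L\), the
first-order condition for a maximum gives
\begin{equation}\label{eq:first-order}
    g(z)\in L(w)
    \quad\Longrightarrow\quad
    g'(z)^*w=0,\ \text{that is, }w\in V_{g(z)} .
\end{equation}
The range of \(H_L(v)\) is \(T\), so its kernel is \(V_x\). Since
\(\codim V(v)\leq\kappa\), \eqref{eq:event} implies \(V(v)=V_x\).

For \(w\in V_x\), let \(\II_w\colon T\to T\) be the Hessian of
\(z\mapsto\langle w,g(z)\rangle\) at \(0\). It is linear in \(w\), and it is
negative semidefinite whenever \(x\in L(w)\). Near \(v\) write
\(X_L(w)=g(z(w))\), so that \(z'(v)=H_L(v)\). Differentiating
\(g'(z(w))^*w=0\) at \(v\) in a direction \(\xi\in T\) gives
\(\II_vH_L(v)\xi+\xi=0\). Thus
\begin{equation}\label{eq:II}
    \II_v=-\bigl(H_L(v)|_T\bigr)^{-1}\quad\text{is negative definite}.
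\end{equation}
The orthogonal projection of \(v\) onto \(T_{g(z)}\Xi\) is
\(g'(z)\bigl(g'(z)^*g'(z)\bigr)^{-1}g'(z)^*v\). Its differential at \(z=0\) is
\(\II_v\), so it is an injective function of \(z\) near \(0\). After
shrinking \(O\), the map \(y\mapsto V_y\) is therefore injective on \(\Xi\).

\step{Step 3: all faces contained in \(O\) are points.}
The set \(W=\{w\neq0:L(w)\subset O\}\) is open by upper semicontinuity. We
claim that
\begin{equation}\label{eq:V-identity}
    V(w)=V_{X_L(w)}\qquad\text{for almost every }w\in W .
\end{equation}
For \(w\in W\cap U_L\), the range of \(H_L(w)\) lies in \(T_{X_L(w)}\Xi\).
Suppose that \(\rank H_L<\kappa\) on a subset of \(W\) of positive measure. As
this condition is semialgebraic, the rank is then constant and less than
\(\kappa\) on some nonempty open subset of \(W\). There the fibers of \(X_L\)
are manifolds of dimension greater than \(d-\kappa\). This
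contradicts~\eqref{eq:first-order}, which places each fiber in a space \(V_y\)
of dimension \(d-\kappa\). So \(\ker H_L(w)=V_{X_L(w)}\) almost everywhere in
\(W\). Now~\eqref{eq:V-identity} follows from~\eqref{eq:kernel} and
\(\codim V(w)\leq\kappa\).

By~\eqref{eq:V-identity} and the continuity of \(X_L\), the field \(V\) has
an essential limit at each point of \(W\cap\reg L\). Hence
\(W\cap\Sigma_0=\varnothing\) by~\eqref{eq:Sigma}. As \(W\) is open, also
\(W\cap\Sigma=\varnothing\).

Take any \(w\in W\), and let \(w'\to w\) outside a suitable null set. Then
\(V_{X_L(w')}=V(w')\) converges. Every cluster point \(y\) of \(X_L(w')\) lies
in \(L(w)\cap F\subset\Xi\), and \(V_y\) is the limit just mentioned. By
injectivity, there is only one cluster point. Thus the Lipschitz function
\(h_L-\langle y,\cdot\rangle\) has a gradient that tends to zero at \(w\)
outside a null set. Its Lipschitz constant on small balls about \(w\) then
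tends to zero, so \(h_L\) is differentiable at \(w\). We have proved that
\(W\subset\reg L\).

\step{Step 4: the direction \(u(v)\) is interior to the normal cone.}
Put \(u=u(v)\). By~\eqref{eq:event}, \(L(u)=\{x\}\), so \(u\in W\cap V_x\). We
show that
\begin{equation}\label{eq:interior}
    X_L(u+e)=x\qquad\text{for all sufficiently small }e\in V_x .
\end{equation}
The function \(\psi(w)=h_L(w)-\langle w,x\rangle\) is nonnegative and vanishes
at \(u\). By~\eqref{eq:first-order}, it is positive outside \(V_x\). Choose
\(\rho>0\) such that the closed ball of radius \(2\rho\) about \(u\) lies in
\(W\). We have \(\psi(u+a)>0\) for \(a\in T\) with \(\|a\|=\rho\). Hence, for
small \(e\in V_x\), the minimum of \(a\mapsto\psi(u+e+a)\) over
\(\{a\in T:\|a\|\leq\rho\}\) is attained at some \(a\) with \(\|a\|<\rho\).

By Step~3, \(\psi\) is differentiable at \(u+e+a\), so \(X_L(u+e+a)-x\) is
orthogonal to \(T\). Since \(\Xi\) is a graph over \(T\), it follows that
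\(X_L(u+e+a)=x\). Then \(u+e+a\in V_x\) by~\eqref{eq:first-order}, which
forces \(a=0\). This proves~\eqref{eq:interior}.

\step{Step 5: conclusion.}
By~\eqref{eq:interior}, \(\II_{u-tv}\) is negative semidefinite for small
\(t>0\). By~\eqref{eq:II}, the operator \(\II_u=\II_{u-tv}+t\,\II_v\) is then
negative definite. The implicit function theorem provides open neighborhoods
\(W'\subset W\) of \(u\) and \(B'\subset T\) of \(0\) such that, for
\(w\in W'\), the equation \(g'(z)^*w=0\) has exactly one solution
\(z=\zeta(w)\) in \(B'\). The map \(\zeta\) is smooth, and its differential at
\(u\) restricts to \(-\II_u^{-1}\) on \(T\).

Shrink \(W'\) so that \(\zeta\) is a submersion and \(X_L(W')\subset g(B')\).
By~\eqref{eq:first-order}, \(X_L=g\circ\zeta\) on \(W'\). By uniqueness of the
solution, the fiber over \(y\in g(B')\) is \(W'\cap V_y\). Finally,
\eqref{eq:uv} and \(V(v)=V_x\) give \(u\in\supp S^{V_x}(M|V_x;\cdot)\).
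Lemma~\ref{lem:local}, applied to \(W'\) and \(g(B')\), completes the proof.
\end{proof}

\begin{theorem}[lower bound]\label{thm:lower}
Under the hypotheses of Theorem~\ref{thm:main},
\(\mathcal H^{\varphi_\kappa}(\expo Z)>0\) almost surely.
\end{theorem}

\begin{proof}
For \(\eta=1,\frac12,\frac13,\ldots\), condition on \(L^\eta\)
in~\eqref{eq:split} and apply Proposition~\ref{prop:criterion} with
\(k=\kappa\). The conclusion holds almost surely on the event
\[
    \bigl\{S(L^\eta[\kappa],M[N-\kappa];\reg L^\eta)>0\bigr\}.
\]
By Lemma~\ref{lem:stabilization} and Proposition~\ref{prop:nondegeneracy}, the
union of these events has probability one.
\end{proof}

\section{Upper bound}\label{sec:upper}

As in~\cite{kukushkin2026}, we bound the size of \(\ext Z\) by counting the
cells of an arrangement on the sphere. Here the arrangement is produced by the
random separation argument that Dudley~\cite{dudley1978} used to estimate
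metric entropy.

\subsection{Counting cells}

Let \(b_0(A)\) be the number of connected components of \(A\). The first lemma
is a form of an inequality of Warren~\cite{warren1968}.

\begin{lemma}[hypersurfaces in general position]\label{lem:warren}
Let \(f_1,\ldots,f_R\) be \(C^1\) functions on a manifold \(\mathcal M\). For
\(J\subset\{1,\ldots,R\}\), let \(\mathcal M_J\) be the common zero set of the
\(f_j\), \(j\in J\), with \(\mathcal M_\varnothing=\mathcal M\). Suppose that,
for every \(J\), the differentials of these functions are linearly independent
at each point of \(\mathcal M_J\), and that \(b_0(\mathcal M_J)<\infty\). Then
\[
    b_0\Bigl(\mathcal M\setminus\bigcup_{j=1}^R\mathcal M_{\{j\}}\Bigr)
    \leq\sum_Jb_0(\mathcal M_J).
\]
\end{lemma}

\begin{proof}
Use induction on \(R\), the case \(R=0\) being trivial. Removing a relatively
closed connected hypersurface from a connected manifold leaves at most two
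components. Put
\(\mathcal M'=\mathcal M\setminus\bigcup_{j<R}\mathcal M_{\{j\}}\), and remove
from it the components of \(\mathcal M'\cap\mathcal M_{\{R\}}\) one at a time.
The left-hand side is then at most
\(b_0(\mathcal M')+b_0(\mathcal M'\cap\mathcal M_{\{R\}})\). Apply the
induction hypothesis to \(f_1,\ldots,f_{R-1}\) on \(\mathcal M\) and on
\(\mathcal M_{\{R\}}\).
\end{proof}

\begin{lemma}[semialgebraic intersections]\label{lem:components}
Let \(A,B_1,\ldots,B_n\subset\R^d\) be semialgebraic of complexity at most
\(D\), and let \(\dim A\leq p\), where \(0\leq p\leq N\). Then
\[
    b_0(A\cap B_1\cap\dots\cap B_n)\leq D^{C}(n+1)^p,
\]
where \(C\) depends only on \(d\).
\end{lemma}

This is deduced from a theorem of Basu, Pollack and Roy in
Appendix~\ref{app:components}.

\subsection{Separation by random level sets}

\begin{theorem}[upper bound]\label{thm:upper}
Let \(\sigma\) be any tame spectral measure; fixed faces are allowed. Almost
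surely, the upper Minkowski dimension satisfies
\[
    \udimM\ext Z\leq\kappa+(N-\kappa)\alpha .
\]
\end{theorem}

\begin{proof}
By the moment assumption and the Borel--Cantelli lemma, almost surely
\(D(K_i)=O(i^\eps)\) for every \(\eps>0\). Fix a realization with this
property, with \(\gamma_i=O(i^{-1/\alpha})\), and with
\(\dim\ext L_n\leq\kappa\) for all \(n\). Multiplicative constants below may
depend on the realization. All further randomness is auxiliary.

\step{Step 1: a separated set.}
Fix \(b>\alpha/(1-\alpha)\). For small \(\delta>0\), put
\(n=\lceil\delta^{-b}\rceil\). Then \(\sum_{i>n}\gamma_i\leq\delta\), and
\(D=\max_{i\leq n}D(K_i)\) satisfies \(D=\delta^{-o(1)}\). An extreme point of
a Minkowski sum is a sum of extreme points, so each point of \(\ext Z\) is
within distance \(\delta\) of \(\ext L_n\).

Put \(U_i=\Sph\cap U_{K_i}\) and \(U=\bigcap_{i\leq n}U_i\). Choose
\(u_1,\ldots,u_q\in U\) whose images under \(X_{L_n}\) form a maximal
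\(\delta\)-separated subset of \(X_{L_n}(U)\). A volume comparison gives
\(q\leq C\delta^{-d}\). By~\eqref{eq:sandwich}, \(\ext Z\) is covered by \(q\)
closed balls of radius \(2\delta\). It suffices to prove
\(q\leq\delta^{-s_\kappa-o(1)}\).

\step{Step 2: choosing the levels.}
For \(i\leq n\) and \(l\leq d\), let \(f_{il}\colon U_i\to[-1,1]\) be the
\(l\)th coordinate of \(X_{K_i}\). It is of class \(C^N\). Set
\(\lambda=3d\,\delta^{-1}\log(1/\delta)\). Independently for each \((i,l)\),
sample a Poisson process of levels \(t\in[-1,1]\) with intensity
\(\lambda\gamma_i\). Let \(\mathcal R\) be the set of sampled triples
\((i,l,t)\), and let \(I\) be the set of indices \(i\) that occur in them.
Then
\[
    \E\,\#\mathcal R\leq C\lambda,
    \qquad
    \E\,\#I\leq\sum_i\min\{1,2d\lambda\gamma_i\}\leq C\lambda^\alpha .
\]

Say that \((i,l,t)\) \emph{separates} \(u_a\) and \(u_{a'}\) if \(t\) lies
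strictly between \(f_{il}(u_a)\) and \(f_{il}(u_{a'})\). For \(a\neq a'\), the
number of sampled triples that do so is Poisson with mean
\[
    \lambda\sum_{i,l}\gamma_i\bigl|f_{il}(u_a)-f_{il}(u_{a'})\bigr|
    \geq\lambda\|X_{L_n}(u_a)-X_{L_n}(u_{a'})\|\geq\lambda\delta .
\]
The probability that some pair is not separated is thus at most
\(q^2\delta^{3d}\), which tends to zero.

Conditionally on their numbers, the levels are independent and uniform. By
Sard's theorem, the following therefore holds almost surely for every
\(J\subset\mathcal R\). The differentials of the functions \(f_{il}-t\),
\((i,l,t)\in J\), are linearly independent at each point of
\[
    A_J=\bigl\{u\in\Sph:\ u\in U_i\text{ and }f_{il}(u)=t
    \text{ for all }(i,l,t)\in J\bigr\}.
\]
Almost surely, no \(u_a\) lies on a sampled level set. By Markov's inequality,
for small \(\delta\) we can fix a sample that has these two properties,
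separates all pairs, and satisfies
\begin{equation}\label{eq:sample}
    \#\mathcal R\leq C\lambda,
    \qquad
    \#I\leq C\lambda^\alpha .
\end{equation}

\step{Step 3: at most \(\kappa\) level sets meet.}
Let \(u\in A_J\), where \(J\neq\varnothing\). The differential of \(f_{il}\)
at \(u\) is the \(l\)th row of \(H_{K_i}(u)\). Apply Lemma~\ref{lem:rank} to
the bodies \(K_i\) that occur in \(J\). Since \(\dim\ext L_n\leq\kappa\), the
rows of their Hessians span a space of dimension at most \(\kappa\). Linear
independence forces \(\#J\leq\kappa\).

For \(\#J=j\leq\kappa\), the set \(A_J\) is empty or a manifold of dimension
\(N-j\). Both \(A_J\) and the \(U_i\) are defined from at most \(N\) of the
bodies by first-order formulas from a fixed finite list, with the levels as
parameters. By Proposition~\ref{prop:semialgebraic}, their complexity is at
most \(D^C\), where \(C\) depends only on \(d\).

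\step{Step 4: conclusion.}
Let \(\mathcal M=\Sph\cap\bigcap_{i\in I}U_i\). Every sampled function is
continuous on \(\mathcal M\). So \(u_1,\ldots,u_q\) lie in distinct components
of the complement of the sampled level sets in \(\mathcal M\).
Lemmas~\ref{lem:warren} and~\ref{lem:components}, together
with~\eqref{eq:sample}, give
\[
    q\leq\sum_{\#J\leq\kappa}b_0(A_J\cap\mathcal M)
    \leq CD^{C}\sum_{j=0}^{\kappa}\lambda^{j}\lambda^{(N-j)\alpha}
    \leq CD^{C}\lambda^{s_\kappa}.
\]
Since \(D=\delta^{-o(1)}\) and \(\lambda=\delta^{-1-o(1)}\), this is the
required estimate.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Apply Proposition~\ref{prop:criterion} with \(L=\{0\}\), \(k=0\) and
\(\eta=\infty\). Then \(Y=Z\), every direction lies in \(\reg L\), and
\(\mu=S(M;\cdot)\) is nonzero by Lemma~\ref{lem:mean}(b).
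\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertion about \(\mathcal H^{\varphi_\kappa}\) is
Theorem~\ref{thm:lower}, and it yields \(\dimH\ext Z\geq s_\kappa\). The
packing dimension and the lower Minkowski dimension both lie between the
Hausdorff dimension and the upper Minkowski dimension. By
Theorem~\ref{thm:upper}, all four equal \(s_\kappa\).
\end{proof}

\begin{remark}[stability in the wide sense]\label{rem:wide}
By~\cite{gine1985}, a general \(\alpha\)-stable random compact convex set has
the law of \(c(K_0\oplus Z)\), with \(K_0\in\K\) deterministic. Suppose that
it is nondegenerate and has no fixed faces. Then either \(K_0\) is a point, or
\(K_0\) is strictly convex with interior points. In the second case,
Proposition~\ref{prop:criterion} with \(L=K_0\) and \(k=N\) shows that the
extreme points have dimension \(d-1\). The bound \((d-1)\alpha\) thus holds in
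this class as well.
\end{remark}

\begin{corollary}[polytopal summands]\label{cor:polytopes}
Let \(K_1\) be a random polytope whose number of vertices has finite moments
of all orders. If \(Z\) is nondegenerate and has no fixed faces, then almost
surely
\[
    \dimH\ext Z=\dimP\ext Z=\dimM\ext Z=(d-1)\alpha .
\]
This holds, in particular, for every stable zonotope whose directional law
gives no mass to great subspheres.
\end{corollary}

\begin{proof}
A polytope with \(f\) vertices has complexity at most \(Cf^d\), so \(\sigma\)
is tame. Finite sums of polytopes have finitely many extreme points, so
\(\kappa=0\).
\end{proof}

\begin{corollary}[isotropic dichotomy]\label{cor:isotropic}
Let \(\sigma\) be rotation invariant and let \(Z\) be nondegenerate. Then
\(\dimH\ext Z\geq(d-1)\alpha\) almost surely. If \(\sigma\) is also tame, the
dimension is \((d-1)\alpha\) when \(K_1\) is almost surely a polytope, and it
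is \(d-1\) otherwise.
\end{corollary}

\begin{proof}
By Fubini's theorem, almost every direction satisfies~\eqref{eq:no-fixed}. By
invariance, every direction does. Now let \(\sigma\) be tame. The space
\(V(u)\) contains \(u\) and is invariant under the rotations that fix \(u\),
so it is \(\R u\) or \(\R^d\). By Lemma~\ref{lem:stabilization},
\(\kappa\in\{0,N\}\). A semialgebraic set of dimension zero is finite. Hence
\(\kappa=0\) exactly when \(K_1\) is almost surely a polytope.
\end{proof}

\begin{corollary}[possible dimensions]\label{cor:values}
Consider nondegenerate strictly \(\alpha\)-stable bodies without fixed faces.
The almost sure values of \(\dimH\ext Z\) that occur fill exactly the interval
\([(d-1)\alpha,d-1]\). Those that occur for tame spectral measures are exactly
\(s_0,s_1,\ldots,s_{d-1}\).
\end{corollary}

\begin{proof}
The set \(\ext Z\) lies on a convex surface, so its dimension is at most
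\(d-1\). In view of the two theorems, only examples are needed. A
deterministic ball \(K_1\) gives \(\kappa=N\).

For \(0\leq k<N\), write \(\R^d=\R^{k+1}\times\R^{m}\), where \(m=N-k\). Let
\(t\) be uniform on \([1/2,1]\), and let \(\theta_1,\ldots,\theta_m\) be an
independent Haar distributed orthonormal basis of \(\R^m\). Define \(K_1\) by
\[
    h_{K_1}(a,b)=\max\bigl\{\|a\|,\ t|\langle b,\theta_1\rangle|,\ldots,
    t|\langle b,\theta_m\rangle|\bigr\}.
\]
This is the convex hull of a \((k+1)\)-dimensional ball and \(2m\) points, so
its complexity is bounded. For fixed \((a,b)\neq0\), the maximum is positive
and is almost surely attained by one term only. Thus~\eqref{eq:no-fixed}
holds. Almost everywhere, the Hessian is either zero or the Hessian of
\(\|a\|\), which has rank \(k\). The second case occurs whenever
\(\|a\|>\|b\|\). By Lemma~\ref{lem:rank}, \(\kappa=k\).

Finally, let \(\alpha<\beta<1\). Let \(Z_\beta\) be the \(\beta\)-stable
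zonotope with uniform directions, and let \(\xi\) be an independent positive
strictly \((\alpha/\beta)\)-stable variable. For independent copies and
\(a,b>0\),
\[
    a\xi_1^{1/\beta}Z_\beta'\oplus b\xi_2^{1/\beta}Z_\beta''
    \overset{d}{=}(a^\beta\xi_1+b^\beta\xi_2)^{1/\beta}Z_\beta
    \overset{d}{=}(a^\alpha+b^\alpha)^{1/\alpha}\xi^{1/\beta}Z_\beta .
\]
So \(\xi^{1/\beta}Z_\beta\) is strictly \(\alpha\)-stable and has no fixed
faces. Its extreme points have dimension \((d-1)\beta\).
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

Neither hypothesis of Theorem~\ref{thm:main} can simply be omitted. If
\(K_1\) is a deterministic cube, then \(Z\) is a random multiple of that cube
and \(\ext Z\) is finite. Without tameness, the dimension is no longer
confined to finitely many values, by Corollary~\ref{cor:values}. Each
hypothesis can be dropped from one of our estimates:
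Theorem~\ref{thm:universal} does not use tameness, and
Theorem~\ref{thm:upper} allows fixed faces.

For spectral measures that are not tame we obtain lower bounds only. We do not
know whether \(\dimH\ext Z\) is always almost surely constant in that
generality. It would also be interesting to characterize the spectral measures
for which Theorem~\ref{thm:universal} gives the exact dimension.

The gauge in Theorem~\ref{thm:universal} is optimal for \(d=2\). For the
planar zonotope with uniform directions, \(\varphi_0\) is the exact gauge
found by Taylor and Wendel~\cite{taylor1966}; see
\cite[Section~7]{kukushkin2026}. We have not proved that
\(\mathcal H^{\varphi_\kappa}(\ext Z)\) is finite under the hypotheses of
Theorem~\ref{thm:main}. When the complexity is bounded, the proof of
Theorem~\ref{thm:upper} covers \(\ext Z\) by
\(O\bigl((\delta^{-1}\log(1/\delta))^{s_\kappa}\bigr)\) balls of radius
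\(\delta\), which leaves a logarithmic gap.

\appendix

\section{Technical computations}\label{app:technical}

\subsection{The mixed measure along normal spaces}\label{app:coarea}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Put \(m=N-k\). Take a continuous function \(\phi\geq0\) on \(\Sph\), with
compact support in \(W\) and with \(\phi(u)>0\). We claim that, for every
\(A\in\K\),
\begin{equation}\label{eq:coarea}
    \binom Nk\int\phi\dd S(L[k],A[m];\cdot)
    =\int_\Xi\Bigl(\int\phi\dd S^{V_y}(A|V_y;\cdot)\Bigr)\mathcal H^k(\dd y),
\end{equation}
where \(\mathcal H^k\) is normalized to be the Riemannian volume on \(\Xi\).

Suppose first that \(h_A\) is smooth away from the origin. On \(W\cap\Sph\),
the measure \(S(tL\oplus A;\cdot)\) has density
\(\det\bigl((tH_L+H_A)(w)|_{w^\perp}\bigr)\); restrictions are taken in the
sense of quadratic forms. With \(y=X_L(w)\), the space \(w^\perp\) is the
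orthogonal sum of \(T_y\Xi\) and \(V_y\cap w^\perp\), and \(H_L(w)\) vanishes
on \(V_y\). Comparing coefficients of \(t^k\) shows that
\(\binom NkS(L[k],A[m];\cdot)\) has density
\[
    \det\bigl(H_L(w)|_{T_y\Xi}\bigr)\,
    \det\bigl(H_A(w)|_{V_y\cap w^\perp}\bigr).
\]
The first factor is the Jacobian of \(X_L\colon W\cap\Sph\to\Xi\). The second
is the density of \(S^{V_y}(A|V_y;\cdot)\), because the support function of
\(A|V_y\) within \(V_y\) is the restriction of \(h_A\). The coarea formula now
gives~\eqref{eq:coarea}.

The inner integral in~\eqref{eq:coarea} is bounded when \(A\) stays in a fixed
ball. It is also jointly continuous in \((A,y)\). To see this, identify nearby
spaces \(V_y\) by rotations that depend continuously on \(y\), and use weak
continuity of area measures. By approximation and dominated convergence,
\eqref{eq:coarea} extends to all \(A\in\K\). For \(A=M\), the inner integral
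is positive at \(y=x\) by hypothesis, and hence on a neighborhood of \(x\) in
\(\Xi\). So the left-hand side is positive.
\end{proof}

\subsection{Components of an intersection}\label{app:components}

\begin{proof}[Proof of Lemma~\ref{lem:components}]
For each set \(J\) of \(p+1\) coordinates, the projection of \(A\) to \(\R^J\)
has empty interior and complexity at most \(D^C\). Let \(Q_J\) be the product
of the nonzero polynomials in its description. Near a point where \(Q_J\neq0\),
all these polynomials have constant sign. The projection therefore lies in
\(\{Q_J=0\}\).

Regard the \(Q_J\) as polynomials on \(\R^d\), and let \(\mathcal Z\supset A\)
be their common zero set. Every projection of \(\mathcal Z\) to \(p+1\)
coordinates has empty interior, so \(\dim\mathcal Z\leq p\). The set
\(A\cap B_1\cap\dots\cap B_n\) is a union of realizations on \(\mathcal Z\) of
sign conditions on at most \((n+1)D\) polynomials. All degrees involved are at
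most \(D^C\). Proposition~\ref{prop:bpr} gives the bound.
\end{proof}

\section{Standard facts used in the proof}\label{app:standard}

\begin{proposition}[{mixed area measures; see
\cite[Sections~2.5, 3.4, 4.2 and~5.1]{schneider2014}}]\label{prop:area-facts}
For \(A_1,\ldots,A_N\in\K\), the mixed area measure
\(S(A_1,\ldots,A_N;\cdot)\) is a finite nonnegative Borel measure on \(\Sph\).
It is symmetric, weakly continuous, and linear in each argument with respect
to Minkowski combinations with nonnegative coefficients. If \(A\) has interior
points, then \(S(A;\omega)\) is the area of \(\bigcup_{u\in\omega}A(u)\). On
an open set where \(h_A\) is of class \(C^2\), the measure \(S(A;\cdot)\) has
density \(\det(H_A(u)|_{u^\perp})\). Bodies whose support function is smooth
away from the origin are dense in \(\K\).
\end{proposition}

\begin{proposition}[normals in the support]\label{prop:support}
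Let \(A\) be a convex body with interior points in a Euclidean space \(V\) of
dimension at least two. Every boundary point of \(A\) has an outer unit normal
in \(\supp S^V(A;\cdot)\).
\end{proposition}

\begin{proof}
The boundary points that have an outer unit normal outside the support form a
set of area zero. So every boundary point is a limit of boundary points whose
normals lie in the support. Any cluster point of those normals has the
required properties.
\end{proof}

\begin{proposition}[{Mecke formula; see
\cite[Theorem~4.4]{last2018}}]\label{prop:mecke}
Let \(\Pi\) be a Poisson process with \(\sigma\)-finite intensity \(\nu\). For
every nonnegative measurable \(f\) and every \(q\geq1\),
\[
    \E\sum_{\xi_1,\ldots,\xi_q}f(\Pi;\xi_1,\ldots,\xi_q)
    =\int\E f\Bigl(\Pi+\sum_{j=1}^q\delta_{\xi_j};\xi_1,\ldots,\xi_q\Bigr)
    \,\nu^{\otimes q}(\dd\xi),
\]
where the sum on the left runs over ordered \(q\)-tuples of distinct points of
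\(\Pi\).
\end{proposition}

\begin{proposition}[{semialgebraic sets; see \cite[Chapters~2 and~9]{bochnak1998}
and \cite[Theorem~14.16]{basu2006}}]\label{prop:semialgebraic}
\leavevmode
\begin{enumerate}
\item[\textup{(a)}] Suppose that a set is defined by a fixed first-order
formula, with real parameters, from a fixed number of semialgebraic sets of
complexity at most \(D\). Then it is semialgebraic of complexity at most
\(D^C\), where \(C\) depends only on the formula.
\item[\textup{(b)}] A semialgebraic function on \(\R^d\) is smooth outside a
closed semialgebraic null set. The boundary of a semialgebraic set is null.
\item[\textup{(c)}] The dimension of a nonempty semialgebraic set is the
largest \(p\) for which some projection to \(p\) coordinates has interior
points. It is unchanged by closure. A closed semialgebraic set of dimension
\(p\) is a smooth \(p\)-dimensional submanifold outside a closed semialgebraic
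subset of smaller dimension.
\item[\textup{(d)}] The dimension of the image of a \(C^1\) semialgebraic map
on an open set is the largest rank of its differential.
\end{enumerate}
\end{proposition}

\begin{proposition}[{Basu, Pollack and Roy~\cite{basu2005}}]\label{prop:bpr}
Let \(\mathcal Z\subset\R^d\) be a real algebraic set of dimension \(p\),
defined by polynomials of degree at most \(\Delta\). Consider \(s\) further
polynomials of degree at most \(\Delta\). The total number of connected
components of the realizations of their sign conditions on \(\mathcal Z\) is
at most
\[
    \sum_{j=0}^{p}\binom sj4^j\Delta(2\Delta-1)^{d-1}.
\]
\end{proposition}

\end{document}
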